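\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Ultimate power and efficiency of a geometric demon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much work a periodically driven quantum dot can extract from two isothermal reservoirs to which it is permanently and symmetrically coupled.
The dot may have arbitrary interactions and an arbitrary finite quantum memory, and the electrochemical potentials may be modulated at any speed.
For sequential tunneling we obtain the exact maximum power at each efficiency, and we construct a demon that approaches it without measurement or feedback.
The maximum power is independent of the speed, and it is positive unless both potentials equal one constant.
For a static bias $\mu_{\rm L}-\mu_{\rm R}=2Tv$, the maximum efficiency is $\max_u u(\cosh v-e^u)/(v\sinh v)$.
At arbitrary coupling strength the efficiency is at most $\ln\cosh v/(v\tanh v)$, and this value is approached if the common tunnel amplitudes can be pulsed.
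We also show that the Anderson model without a memory acts as a demon between static reservoirs.
\end{abstract}
\maketitle

\section{Introduction}

No cyclic device can extract work from a reservoir in equilibrium.
Maxwell's demon appears to evade this rule by observing molecules, and information thermodynamics restores the rule by accounting for measurement and erasure~\cite{Parrondo}.
A different route to work extraction uses a prescribed cycle of control parameters and no observation.
For slow cycles the response is geometric, as in the pumps of Thouless~\cite{Thouless} and of Sinitsyn and Nemenman~\cite{SN}.
This idea has led to adiabatic quantum motors~\cite{BRO} and to geometric descriptions of work and energy transport~\cite{HPY,Monsel,Bittner}.

Yoshii and Hayakawa~\cite{YH} proposed a geometric demon of this type.
It is an Anderson dot coupled symmetrically to two isothermal reservoirs, with both electrochemical potentials and the Coulomb repulsion modulated.
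Their numerical evaluation at one slow speed shows that work is extracted in the first cycle for most phase differences.
They left three questions open: the sign of the work in general, the behavior at higher speed, and the role of quantum coherence.

Existing optimization theory does not settle these questions.
The maximum power is known for two-level machines~\cite{Erdman}, and it has been reduced to a finite optimization for rapidly driven machines of fixed dimension with commuting Hamiltonians~\cite{Cavina}.
General trade-off relations~\cite{SST,Potanina} involve the activity or the current of the particular device.
The geometric demon also has a special constraint: it touches both reservoirs through the same operator, so it cannot choose the reservoir from which an electron comes.

In this paper we optimize over all finite devices with this contact.
For sequential tunneling, Eqs.~\eqref{main} and \eqref{frontier} give the exact boundary of power and efficiency for every modulation of the reservoirs and every speed.
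They show that the reservoirs need not be modulated at all, and they give the maximum efficiency at static bias in the closed form \eqref{etaseq}.
Coherence inside the device cannot improve these values.
Coherence between the device and the reservoirs can, but only up to the limit \eqref{etacoh}, which we derive without a master equation.

The paper is arranged as follows.
Section~\ref{sec:setup} introduces the setup and an inequality for the entropy.
Section~\ref{sec:work} derives the optimal power and efficiency.
Section~\ref{sec:anderson} treats the Anderson model, including arbitrary tunnel coupling, and Sec.~\ref{sec:concl} gives conclusions and open problems.
Appendix~\ref{app:construction} constructs the optimal demon.
Appendix~\ref{app:previous} compares our results with earlier ones.
Appendices~\ref{app:anderson} and \ref{app:strong} contain the derivations for Sec.~\ref{sec:anderson}.

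\section{Geometric state and entropy production}\label{sec:setup}

The reservoirs $\alpha={\rm L},{\rm R}$ have temperature $T=1/\beta$.
Their electrochemical potentials $\mu_\alpha(\theta)$ are arbitrary continuous $2\pi$-periodic functions of the phase $\theta=\epsilon t$.
Time is measured in units of the inverse tunneling rate per reservoir and spin, and the speed $\epsilon>0$ is arbitrary.
An overline denotes the average over one cycle.

The system consists of finitely many fermionic orbitals.
Two of them, $\hat d_\uparrow$ and $\hat d_\downarrow$, form the dot and couple equally to the two reservoirs in the wide-band limit.
The others, if any, form a memory that does not touch the reservoirs.
The Hamiltonian $\hat H(\theta)$ is periodic and piecewise smooth, and it conserves the particle number $\hat N$.
It is otherwise arbitrary, and it need not commute with itself at different times.
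We also allow finitely many number-conserving unitary pulses per cycle.
We call any such system, with its prescribed protocol and initial state, a demon.

Between pulses, sequential tunneling is described by the master equation~\cite{DS}
\begin{equation}\label{master}
\frac{d\hat\rho}{dt}=-\frac{i}{\hbar}[\hat H,\hat\rho]
+\sum_{\alpha,\sigma,E}\Big\{f_\alpha(E)\,\mathcal D[\hat d_{\sigma E}^\dagger]+[1-f_\alpha(E)]\,\mathcal D[\hat d_{\sigma E}]\Big\}\hat\rho .
\end{equation}
Here $f_\alpha$ is the Fermi function and $\mathcal D[\hat L]\hat\rho:=\hat L\hat\rho\hat L^\dagger-\frac12\{\hat L^\dagger\hat L,\hat\rho\}$.
The jump operators are $\hat d_{\sigma E}:=\sum_e\hat P_e\hat d_\sigma\hat P_{e+E}$, where $\hat P_e$ are the spectral projectors of $\hat H(\theta)$.
For the Anderson Hamiltonian, Eq.~\eqref{master} is the equation used in Ref.~\cite{YH}.

We define the geometric state by
\begin{equation}
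\hat\rho^{\rm GS}(\theta):=\lim_{n\to\infty}\frac1n\sum_{m=0}^{n-1}\hat\rho(\theta+2\pi m).
\end{equation}
The limit exists by the mean ergodic theorem for the one-cycle map.
It is a periodic solution, and it agrees with the state of the same name in Ref.~\cite{YH} whenever $\hat\rho(\theta+2\pi m)$ converges.
By linearity, long-time averages of currents equal their cycle averages in $\hat\rho^{\rm GS}$.

The dynamics depends on the reservoirs only through $F:=(f_{\rm L}+f_{\rm R})/2$.
We write
\begin{equation}
\mu:=\frac{\mu_{\rm L}+\mu_{\rm R}}2,\quad v:=\frac{\mu_{\rm L}-\mu_{\rm R}}{2T},\quad C:=\cosh v,\quad y:=\frac{E-\mu}{T},\quad \ell(x):=\ln\frac{1-x}{x},
\end{equation}
and suppress the dependence on $\theta$. Direct substitution gives
\begin{gather}
F(E)=\frac{C+e^{-y}}{2(C+\cosh y)},\qquad
g(E):=\frac{Tv}{2}(f_{\rm L}-f_{\rm R})=\frac{Tv\sinh v}{2(C+\cosh y)},\label{Fg}\\
\ell(F)=y-a(y),\qquad a(y):=\ln\frac{1+Ce^y}{C+e^y}.\label{a}
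\end{gather}
The function $g\ge0$ will measure the chemical work spent on the current through the dot.
The odd function $a$ measures the deviation of $F$ from a Fermi function.
For $v\ne0$ it increases strictly from $-\ln C$ to $\ln C$.

To each transition we assign a weight and an occupation,
\begin{equation}
w_{\sigma E}:=\langle\{\hat d_{\sigma E},\hat d_{\sigma E}^\dagger\}\rangle,\qquad
x_{\sigma E}:=\langle\hat d_{\sigma E}^\dagger\hat d_{\sigma E}\rangle/w_{\sigma E}.
\end{equation}
Since $\sum_E\{\hat d_{\sigma E},\hat d^\dagger_{\sigma E}\}=\sum_e\hat P_e\{\hat d_\sigma,\hat d_\sigma^\dagger\}\hat P_e=1$, the weights obey the sum rule
\begin{equation}\label{sumrule}
\sum_{\sigma,E}w_{\sigma E}=2 .
\end{equation}
The particle current from reservoir $\alpha$ through a transition is $f_\alpha w(1-x)-(1-f_\alpha)wx=w(f_\alpha-x)$.

The same variables bound the change of the von Neumann entropy $S$.
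Suppose that $\hat\rho=\sum_ip_i|i\rangle\langle i|$ has full rank, and let $\hat L=\hat d_{\sigma E}\neq0$.
The log-sum inequality gives
\begin{equation}
-{\rm Tr}\big[(\mathcal D[\hat L]\hat\rho)\ln\hat\rho\big]=\sum_{i,j}|\langle i|\hat L|j\rangle|^2p_j\ln\frac{p_j}{p_i}\ge-wx\,\ell(x).
\end{equation}
For $\hat L^\dagger$ the corresponding lower bound is $w(1-x)\ell(x)$.
The commutator in Eq.~\eqref{master} and the pulses leave $S$ unchanged. Hence
\begin{equation}\label{entropy}
\dot S\ge2\sum_{\sigma,E}w\,(F-x)\,\ell(x).
\end{equation}
We have not assumed that $\hat\rho$ commutes with $\hat H$.

\section{Work and efficiency}\label{sec:work}

\subsection{First law and chemical work}

Let $Q$ be the energy received from the reservoirs.
Let $W_{\rm ch}$ be the chemical work that they supply, which is $\mu_\alpha$ for each electron leaving reservoir $\alpha$.
With $N:=\langle\hat N\rangle$ we have
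\begin{equation}\label{currents}
\dot N=2\sum w(F-x),\qquad \dot Q=2\sum wE(F-x),\qquad \dot W_{\rm ch}=2\sum w\,[\mu(F-x)+g].
\end{equation}
The work done on the system, including that of the pulses, is $W=\Delta\langle\hat H\rangle-Q$.

In the geometric state the output power is $P:=\overline{\dot Q}$ and the input power is $P_{\rm ch}:=\overline{\dot W_{\rm ch}}$.
For $P>0$ we define the efficiency as $P/P_{\rm ch}$.
This ratio charges the demon for everything that the reservoirs supply, including the Joule loss.
It differs from the ratio of work to absorbed energy used in Ref.~\cite{YH}.

\subsection{Second law and its optimal refinement}

For $\kappa\ge0$ we introduce
\begin{align}
\varphi_\kappa(\theta;\nu,\tau)&:=\sup_{E\in\mathbb R,\;0<x<1}\Big\{[F(E)-x]\,[E-\kappa\mu-\nu-\tau\ell(x)]-\kappa g(E)\Big\},\label{phi}\\
\Pi(\kappa)&:=4\min_{\nu\in\mathbb R,\;\tau\ge0}\overline{\varphi_\kappa(\theta;\nu,\tau)} .\label{Pi}
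\end{align}
For $\tau\geq0$ the function $\varphi_\kappa$ is bounded in $\theta$, because $F$ has exponential tails and $(x-F)\ell(x)$ is bounded above.
It is non-negative, as one sees from $x=F(E)$ and $E\to\infty$.
As a supremum of continuous functions it is lower semicontinuous in $\theta$.
Its average is therefore positive as soon as it is positive at one phase.
Appendix~\ref{app:duality} shows that the minimum in Eq.~\eqref{Pi} is attained.

Equations~\eqref{sumrule}, \eqref{entropy} and \eqref{currents} give
\begin{equation}
\dot Q-\kappa\dot W_{\rm ch}-\nu\dot N-\tau\dot S\le4\varphi_\kappa(\theta;\nu,\tau).
\end{equation}
We choose the minimizing $\nu$ and $\tau$ and integrate over $n$ cycles:
\begin{equation}\label{finite}
-W-\kappa W_{\rm ch}\le\frac{2\pi n}{\epsilon}\,\Pi(\kappa)-\Delta\big(\langle\hat H\rangle-\nu N-\tau S\big).
\end{equation}
The evolution preserves full rank, and both sides are continuous in the initial state.
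Thus Eq.~\eqref{finite} holds for every initial state.
In the geometric state its last term vanishes.

For $\kappa=1$, $\nu=0$ and $\tau=T$, the braces in Eq.~\eqref{phi} equal $\frac T2\sum_\alpha(f_\alpha-x)[\ell(f_\alpha)-\ell(x)]\le0$.
Hence $\Pi(1)=0$, and we recover the second law $P\le P_{\rm ch}$.

Our main result is that none of these bounds can be improved.
\emph{For every modulation $\mu_\alpha(\theta)$, every $\epsilon>0$ and every $\kappa\geq0$,}
\begin{equation}\label{main}
\sup_{\rm demons}\,(P-\kappa P_{\rm ch})=\Pi(\kappa).
\end{equation}
Appendix~\ref{app:construction} proves this by constructing demons that approach the bound.
Their pulses only permute occupation configurations, so their states remain diagonal.
Their memory keeps presenting the reservoirs with the optimal occupation $x$, and it stores the electrons and the entropy exchanged in the process.
The multipliers $\nu$ and $\tau$ enforce that neither accumulates.

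\subsection{Sign of the work, maximum power, and maximum efficiency}\label{sec:consequences}

The maximum power is $\Pi(0)$.
An efficiency above $\eta\in(0,1)$ is possible if and only if $\Pi(\eta)>0$.
For such $\eta$, Appendix~\ref{app:frontier} shows that
\begin{equation}\label{frontier}
\sup\{P:\;P\ge\eta P_{\rm ch}\}=\inf_{0\le\kappa<\eta}\frac{\eta\,\Pi(\kappa)}{\eta-\kappa}.
\end{equation}
The right-hand side does not depend on $\epsilon$.

We can now decide when the work can be negative.
Suppose that $\Pi(0)=0$, so that $\varphi_0$ vanishes at every phase for some $\nu$ and $\tau$.
The factor $F-x$ changes sign at $x=F$, so the other factor in Eq.~\eqref{phi} must vanish there:
\begin{equation}\label{rigid}
Ty+\mu-\nu=\tau\,[y-a(y)]\qquad\text{for all $y$ and $\theta$.}
\end{equation}
Since $a$ is bounded, $\tau=T$.
Then $a$ is constant in $y$, which forces $v=0$ and $\mu=\nu$.
Conversely, $\varphi_0=0$ in that case.
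Thus, \emph{at any given speed, some demon extracts work in every cycle unless $\mu_{\rm L}(\theta)$ and $\mu_{\rm R}(\theta)$ equal the same constant.}

An explicit bound follows from the choice $\tau=T$, $\nu=\overline\mu$.
Put $A:=\beta(\mu-\overline\mu)+a(y)$.
Since $\ell'\le-4$, the braces in Eq.~\eqref{phi} for $\kappa=0$ are at most $T[A(F-x)-4(F-x)^2]\le TA^2/16$. Therefore
\begin{equation}\label{explicit}
\Pi(0)\le\frac T4\,\overline{\big(\beta|\mu-\overline\mu|+\ln\cosh v\big)^2}.
\end{equation}

The maximum efficiency has a closed form when the mean potential $\mu$ is constant, which includes every static bias.
\emph{In this case the supremum of the efficiency is $\max_\theta\eta_{\rm seq}(v(\theta))$, where}
\begin{equation}\label{etaseq}
\eta_{\rm seq}(v):=\frac{\max_u u(\cosh v-e^u)}{v\sinh v}=\frac{u_*^2}{(1+u_*)\,v\tanh v},\qquad(1+u_*)e^{u_*}=\cosh v,
\end{equation}
and $\eta_{\rm seq}(0):=0$.
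This function behaves as $v^2/16$ at small bias and as $1-(1+\ln2|v|)/|v|$ at large bias.

To derive Eq.~\eqref{etaseq}, we take $\mu=0$ as the origin of energy, which only shifts $\nu$.
Put $u:=y-\ell(x)$, so that $e^yx=e^u(1-x)$.
Equation~\eqref{Fg} then gives
\begin{equation}\label{identity}
2(C+\cosh y)(F-x)=(1-x)(C-e^u)-x(C-e^{-u}).
\end{equation}
With $h(u):=u(C-e^u)$ it follows that
\begin{equation}
(F-x)[E-T\ell(x)]=T\,\frac{(1-x)h(u)+xh(-u)}{2(C+\cosh y)}\le\eta_{\rm seq}(v)\,g(E).
\end{equation}
Hence $\Pi(\kappa)=0$ for $\kappa\ge\max_\theta\eta_{\rm seq}$.

Now let $\kappa<\eta_{\rm seq}(v)$ at some phase.
It suffices to show that, for each $\nu$ and $\tau$, the ratio
\begin{equation}
\frac{F-x}{g}\,\big[Tu-\nu+(T-\tau)\ell(x)\big]
\end{equation}
exceeds $\kappa$ for some $u$ and $x$.
By Eq.~\eqref{identity}, its first factor tends to $(C-e^u)/(Tv\sinh v)$ as $x\to0$ at fixed $u$.
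If $\tau\ne T$, we choose $u$ so that $C-e^u$ has the sign of $T-\tau$, and the ratio tends to $+\infty$.
If $\tau=T$ and $\nu\le0$, we choose $u=u_*$, and the limit is at least $\eta_{\rm seq}$.
If $\tau=T$ and $\nu>0$, the same holds for $u=-u_*$ and $x\to1$.
Thus $\Pi(\kappa)>0$, which completes the derivation.

\section{Application to the Anderson model}\label{sec:anderson}

The Anderson dot without a memory has the Hamiltonian
\begin{equation}
\hat H=\epsilon_0(\hat n_\uparrow+\hat n_\downarrow)+U\hat n_\uparrow\hat n_\downarrow .
\end{equation}
Its addition energies are $E_1:=\epsilon_0$ and $E_2:=\epsilon_0+U$, and we write $F_i:=F(E_i)$.

\subsection{Modulated reservoirs}

The protocol of Ref.~\cite{YH} keeps $\epsilon_0$ fixed and sets
\begin{equation}\label{protocol}
\mu_{\rm L}=\overline\mu(1+r\sin\theta),\quad\mu_{\rm R}=\overline\mu[1+r\sin(\theta+\delta)],\quad U=U_0(1+r\cos\theta),
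\end{equation}
where we assume $\overline\mu r\ne0$.
It was studied there at high temperature.
In that regime Appendix~\ref{app:anderson} gives the work per cycle in the geometric state at any speed:
\begin{equation}\label{Wdelta}
W=\frac{\pi\beta U_0r^2}{4}\left[\frac{U_0\epsilon}{4+\epsilon^2}+\frac{U_0\epsilon}{16+\epsilon^2}-\overline\mu\,\frac{2(1+\cos\delta)+\epsilon\sin\delta}{4+\epsilon^2}\right]+O(\beta^2).
\end{equation}
For $\overline\mu=U_0$ and $\epsilon=0.1$, the leading term is positive for $2.83<\delta<3.55$.
This is close to the interval $2.824\le\delta\le3.569$ reported in Ref.~\cite{YH} for the first cycle at $\beta U_0=0.1$.
For $\overline\mu=U_0$ and $\epsilon\ge4$ the leading term is positive for all $\delta$, because $2+\sqrt{4+\epsilon^2}<\epsilon(20+2\epsilon^2)/(16+\epsilon^2)$.
That demon therefore stalls at high speed.

The optimal demon between the same reservoirs works for all $\delta$, $\epsilon$ and $T$. Its power is
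\begin{equation}\label{Pidelta}
\Pi(0)=\frac{\beta\overline\mu^2r^2}{8}\cos^2\frac\delta2+O(\beta^2).
\end{equation}
The upper bound is Eq.~\eqref{explicit}.
For the lower bound we insert $x=1/2$ and $E=(\mu+\overline\mu)/2$ in Eq.~\eqref{phi}.
Then $\ell(x)=0$, and $F-1/2$ changes sign under $\theta\to\theta+\pi$, so both multipliers drop out of the average.
Using $F-1/2=\beta(\mu-\overline\mu)/8+O(\beta^3)$ gives Eq.~\eqref{Pidelta}.
At $\delta=0$, $\epsilon=0.1$ and $\overline\mu=U_0$, this is about ten times the power $-\epsilon W/2\pi$ of Eq.~\eqref{Wdelta}.

For $\delta=\pi$ the mean potential is constant, and the maximum efficiency follows from Eq.~\eqref{etaseq} with $v=\beta\overline\mu r\sin\theta$.
For any other $\delta$ the bias vanishes at two phases with different potentials $\mu=\overline\mu[1\pm r\cos(\delta/2)]$.
As in Eq.~\eqref{rigid}, $\varphi_\kappa=0$ at such a phase requires $\nu=(1-\kappa)\mu$.
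For $\kappa<1$ this cannot hold at both phases, so the supremum of the efficiency is one.

\subsection{Static reservoirs}

A memory is used to reach the optimum, but it is not needed to extract work from a static bias.
Let us fix $\mu_\alpha$ and modulate $\epsilon_0$ and $U$ weakly around a working point.
Let $\rho_e$, $\rho_s$ and $\rho_d$ be the probabilities of zero, one and two electrons, and put $q_1:=1-\rho_e$ and $q_2:=\rho_d$.
The two transitions see the effective temperatures $T_i$ defined by
\begin{equation}\label{Teff}
\frac1{T_i}:=\left.\frac{d\ell(F)}{dE}\right|_{E_i}=\frac1T\left[1-\frac{\sinh^2v}{1+C^2+2C\cosh y_i}\right],\qquad y_i:=\frac{E_i-\mu}{T}.
\end{equation}
To second order in the amplitude and at any speed, Appendix~\ref{app:anderson} gives
\begin{equation}\label{area}
\rho_sW=(T_1-T_2)\oint q_1\,dq_2+\frac12\oint\left[\frac{T_1\dot q_1^2}{1-F_1}+\frac{T_2\dot q_2^2}{F_2}\right]dt ,
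\end{equation}
with the coefficients evaluated at the working point.
The first term is geometric and changes sign with the orientation of the cycle.
The right-hand side is negative for some cycle if and only if
\begin{equation}\label{stall}
\epsilon<\epsilon_c:=\sqrt{F_2(1-F_1)}\;\frac{|T_1-T_2|}{\sqrt{T_1T_2}} .
\end{equation}
By Eq.~\eqref{Teff}, $\epsilon_c>0$ whenever $v\ne0$, $U\ne0$ and $2\epsilon_0+U\ne2\mu$.

\subsection{Arbitrary tunnel coupling}

We finally drop the master equation and consider the unitary dynamics generated by
\begin{equation}\label{Htot}
\hat H^{\rm tot}=\hat H(t)+\sum_{\alpha,k}\epsilon_k\hat a^\dagger_{\alpha k}\hat a_{\alpha k}+\hat H^{\rm int},\qquad
\hat H^{\rm int}=\sum_{i,k}V_{ik}(t)\,\hat c_i^\dagger(\hat a_{{\rm L}k}+\hat a_{{\rm R}k})+{\rm h.c.}
\end{equation}
Here $\hat c_i$ are the system orbitals and $k$ includes spin.
The amplitudes $V_{ik}(t)$ are arbitrary but common to both reservoirs.
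The symmetric Anderson model is a special case with constant amplitudes.
Initially the reservoirs are in independent grand canonical states with $\mu_{\rm L}=-\mu_{\rm R}=Tv\neq0$.
The system is uncorrelated with them, in any state that commutes with $\hat N$.

Appendix~\ref{app:strong} shows that, \emph{at all times and for any interaction, driving and coupling strength,}
\begin{equation}\label{etacoh}
-W\le\eta_{\rm coh}(v)\,W_{\rm ch}-\Delta\big(\langle\hat H+\hat H^{\rm int}\rangle-TS\big),\qquad
\eta_{\rm coh}(v):=\frac{\ln\cosh v}{v\tanh v}.
\end{equation}
The bound does not depend on the number of reservoir modes, so it persists in the continuum limit.
For bounded $\hat H$ and $\hat H^{\rm int}$ its last term stays bounded, and the long-time efficiency cannot exceed $\eta_{\rm coh}$.
The constant is optimal in the class \eqref{Htot}, since a cycle with pulsed amplitudes approaches it.
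If $\hat H(t)$ is quadratic, on the other hand, the long-time output power is never positive.

Because $\ln\cosh v=\int_0^v\tanh v'\,dv'$, we have $1/2<\eta_{\rm coh}<1$.
At small bias $\eta_{\rm coh}\to1/2$, whereas $\eta_{\rm seq}\simeq v^2/16$.
Coherent transfer of many electrons can therefore outperform every sequential demon by an arbitrarily large factor.

\section{Concluding Remarks}\label{sec:concl}

We have found the exact limits of power and efficiency for a demon that sees two isothermal reservoirs through one sequential-tunneling contact.
Work can be extracted in every cycle and at every speed unless the reservoirs stay in a common equilibrium.
The work is paid for by the chemical work of the reservoirs, and the initial state contributes only the bounded last term of Eq.~\eqref{finite}.
A static bias is sufficient, provided that the system has interactions.
In that case the inability to distinguish the reservoirs keeps the efficiency below $\eta_{\rm seq}$ for sequential tunneling and below $\eta_{\rm coh}$ in general.

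Three problems remain.
(i) The optimum is a supremum, approached with a large memory and strokes much shorter than the tunneling time.
We have not determined the optimum for a memory of given size, nor included losses in the apparatus that generates the pulses.
(ii) We do not know how closely a time-independent contact can approach $\eta_{\rm coh}$.
(iii) Equation~\eqref{etacoh} has not been extended to modulated reservoirs.

\appendix

\section{Construction of the optimal demon}\label{app:construction}

We first express $\Pi(\kappa)$ as an optimum over finite lists of transitions.
We then build a demon that reproduces the currents of any such list that conserves particles and entropy on average.

\subsection{Plans and duality}\label{app:duality}

A \emph{plan} is a finite list of triples $(E_k,x_k,w_k(\theta))$.
The numbers $\ell_k:=\ell(x_k)$ are rational, and the $w_k\ge0$ are periodic step functions with $\sum_kw_k=1$.
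Put $j_k:=F(E_k)-x_k$ and $\bm\xi_k:=(1,\ell_k)$.
The output, input and drift of the plan are
\begin{equation}\label{plan}
P=4\sum_k\overline{w_kE_kj_k},\qquad P_{\rm ch}=4\sum_k\overline{w_k[\mu j_k+g(E_k)]},\qquad\bm b=4\sum_k\overline{w_kj_k}\,\bm\xi_k .
\end{equation}
Plans can be mixed, so the triples $(P,P_{\rm ch},\bm b)$ form a convex set.

Let $\mathcal V(\bm b)$ be the supremum of $P-\kappa P_{\rm ch}$ at drift $\bm b$.
It is concave and bounded above by $4\overline{\varphi_\kappa(\theta;0,0)}$.
Plans with one entry and $\ell=0$ or $1$ produce drifts along $\pm(1,0)$ and $\pm(1,1)$.
Thus $\bm 0$ is an interior point of the domain of $\mathcal V$, and $\mathcal V$ has a supergradient $(\nu,\tau)$ there. It follows that
\begin{equation}\label{dual}
\mathcal V(\bm0)=\sup_{\rm plans}\big[P-\kappa P_{\rm ch}-(\nu,\tau)\cdot\bm b\big]=4\,\overline{\varphi_\kappa(\theta;\nu,\tau)} .
\end{equation}
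For the last equality, enumerate the rational pairs $(E,\ell)$.
The maximum of the braces in Eq.~\eqref{phi} over the first $m$ pairs increases to $\varphi_\kappa$, so its average converges by monotone convergence.
By uniform continuity in $\theta$, step functions $w_k$ approximate each such maximum arbitrarily well.

For $\tau<0$ the limit $x\to0$ would give $\varphi_\kappa=\infty$, so $\tau\ge0$.
For any other multipliers, $\mathcal V(\bm0)\le4\overline{\varphi_\kappa}$ follows directly from Eq.~\eqref{phi}.
Hence the minimum in Eq.~\eqref{Pi} is attained, and $\mathcal V(\bm0)=\Pi(\kappa)$.

It remains to approximate $(P,P_{\rm ch})$ of a plan with $\bm b=\bm0$ by a demon.
We first modify the plan slightly.
For each $\ell\in\{0,1,\ell_1,\ell_2,\dots\}$ we add an entry with this $\ell$, a small constant weight, and the energy fixed by $\overline{F(E)}=x$.
We scale down the old weights by a common factor.
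The drift remains zero, and $(P,P_{\rm ch})$ changes arbitrarily little.
Now the vectors $\bm\xi_k$ span the plane, and the total weight of each distinct vector has a positive lower bound at all phases.

\subsection{The memory and the protocol}

We use one independent copy of the following machine for each spin.
Fix integers $q$ and $R$ such that all $q\ell_k$ are integers, and define the set of sites
\begin{equation}
Z_R:=\{\bm z=(m,s)\in\mathbb Z\times q^{-1}\mathbb Z:\ |\bm z|\le R\}.
\end{equation}
The coordinates represent the stored particle number and entropy.
For a large number $D$, assign to each site a set $X_{\bm z}$ of $\lceil De^s\rceil$ occupation configurations of a memory with $2M$ orbitals.
Each configuration in $X_{\bm z}$ contains $M+m$ electrons.
The sets are disjoint, and their union is $X$.
We take $M$ so large that $\binom{2M}{M+m}\ge|X|$ for $|m|\le R+1$.
The working configurations are $(i,n)$, where $i\in X$ and $n\in\{0,1\}$ is the occupation of the dot orbital.

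Fix an entry $k$.
Whenever $\bm z$ and $\bm z+\bm\xi_k$ both lie in $Z_R$, match $\lfloor De^s(1-x_k)\rfloor$ elements $i\in X_{\bm z}$ with as many elements $i'\in X_{\bm z+\bm\xi_k}$.
No element needs to be used twice.
Indeed, $(1-x_k)e^{-\ell_k}=x_k$, so at most $De^s(1-x_k)+De^sx_k\le|X_{\bm z}|$ elements of $X_{\bm z}$ are required.

This matching divides all working configurations into couples.
For matched elements we couple $(i,n)$ with $(i',n)$.
For an unmatched element we couple $(i,0)$ with $(i,1)$.
In each couple the upper member has one electron more than the lower member.
There are $|X|$ couples, so our choice of $M$ lets us give each couple its own memory configuration $\chi$ with the electron number of its lower member.
Hence there is a number-conserving permutation of the occupation basis that sends each couple to $(\chi,0)$ and $(\chi,1)$.

A \emph{stroke} consists of this permutation, a short evolution with $\hat H=E_k\hat d^\dagger\hat d$, and the inverse permutation.
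It preserves the diagonal states supported on the working configurations.
During the stroke, reservoir $\alpha$ takes the lower member of each couple to the upper one at rate $f_\alpha(E_k)$, and back at rate $1-f_\alpha(E_k)$.

Let $G$ be the finite group of permutations of $X$ that preserve every $X_{\bm z}$.
Each $\gamma\in G$ carries the matching for entry $k$ to another such matching.
A \emph{round} performs one stroke for each pair $(k,\gamma)$, with duration proportional to $w_k(\theta)$.
We fill each interval on which the weights are constant with many equal rounds.
The resulting protocol is $2\pi$-periodic in $\theta$.

The generators and the currents are bounded.
As the rounds become short, their time integrals converge uniformly to those of their averages over a round.
By Gr\"onwall's inequality, the state and the integrated currents then converge to those of the averaged dynamics on any finite time interval, uniformly in the initial distribution.

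After averaging over $G$, the site $\bm z$ is itself a Markov process.
For $D\to\infty$ its rates tend to
\begin{equation}\label{walk}
\bm z\to\bm z+\bm\xi_k:\ \ 2w_kF(E_k)(1-x_k),\qquad
\bm z\to\bm z-\bm\xi_k:\ \ 2w_k[1-F(E_k)]x_k,
\end{equation}
except that jumps leaving $Z_R$ are suppressed.
Call $\bm z$ a boundary site if some jump from it is suppressed.
At every other site the unmatched fraction tends to zero.
The mean current from reservoir $\alpha$ at energy $E_k$ then tends to $w_k[f_\alpha(E_k)-x_k]$, which is the value required by Eq.~\eqref{plan} for one spin.
At boundary sites the currents are bounded independently of $R$ and $D$.

\subsection{Time spent at the boundary}

Let $\bm\zeta(t):=2\int_0^t\sum_kw_kj_k\bm\xi_k\,dt'$.
This is the integrated mean velocity of the unrestricted walk \eqref{walk}.
It is periodic, and thus bounded, because $\bm b=\bm0$.
We follow $\Lambda:=|\bm z-\bm\zeta(t)|^2$.
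Below, $K_1,\dots,K_5$ are positive constants independent of $R$.

If no jump is suppressed, the terms linear in $\bm z-\bm\zeta$ cancel in the mean rate of change of $\Lambda$.
This rate is then the sum of $|\bm\xi|^2$ weighted with the jump rates, which is at most $K_1$.
Suppressing a jump $\bm\xi$ subtracts its rate multiplied by
\begin{equation}
|\bm z+\bm\xi|^2-|\bm z|^2-2\bm\xi\cdot\bm\zeta .
\end{equation}
This quantity is at least $-K_2$, since a suppressed jump has $|\bm z+\bm\xi|>R\ge|\bm z|$.

At a boundary site we have $|\bm z|\ge R-\max_k|\bm\xi_k|$, and the jump that maximizes $|\bm z+\bm\xi|$ is suppressed.
The jumps come in opposite pairs and span the plane, so this jump satisfies $|\bm z+\bm\xi|^2-|\bm z|^2\ge K_3|\bm z|$.
Its total rate has a positive lower bound.
If $p_\partial(t)$ is the probability of being at a boundary site, we conclude that
\begin{equation}
\frac{d\langle\Lambda\rangle}{dt}\le K_4-K_5R\,p_\partial(t).
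\end{equation}
Since $0\le\Lambda\le(R+\max|\bm\zeta|)^2$, the average of $p_\partial$ over any duration $t\ge R^2$ is $O(1/R)$ for every initial distribution.

Given a tolerance, we first choose $R$ large, then a number $n$ of cycles with $2\pi n/\epsilon\ge R^2$, then $D$ large, and finally the rounds short.
Over $n$ cycles, the mean energy current and chemical power of the two copies are then within the tolerance of Eq.~\eqref{plan}.
This holds for every initial distribution on the working configurations.
It therefore holds for each later block of $n$ cycles, and hence in the geometric state.
Together with $\mathcal V(\bm0)=\Pi(\kappa)$ and Eq.~\eqref{finite}, this proves Eq.~\eqref{main}.

\subsection{Maximum power at given efficiency}\label{app:frontier}

If $P\ge\eta P_{\rm ch}$ and $0\le\kappa<\eta$, then $P(1-\kappa/\eta)\le P-\kappa P_{\rm ch}\le\Pi(\kappa)$.
This is the upper bound in Eq.~\eqref{frontier}.

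Conversely, the pairs $(P,P_{\rm ch})$ of plans with zero drift form a convex set.
For $\Pi(\eta)>0$ it contains a point with $P>\eta P_{\rm ch}$, so Slater's condition holds.
By Lagrange duality, the constrained supremum of $P$ on this set is
\begin{equation}
\inf_{\lambda\ge0}\,(1+\lambda)\,\Pi\!\left(\frac{\lambda\eta}{1+\lambda}\right),
\end{equation}
which is the right-hand side of Eq.~\eqref{frontier}.
Mixing with the strictly feasible point shows that plans with $P>\eta P_{\rm ch}$ approach this value.
Sufficiently accurate demons for those plans also satisfy the constraint.

\section{Relation to previous studies}\label{app:previous}

\subsection{Geometric engines and quantum motors}

The setup and the geometric state are taken from Refs.~\cite{YH,HPY}, which evaluate given slow protocols for the four-state dot.
Monsel \textit{et al.}~\cite{Monsel} obtained the slow-driving curvatures for energy pumping through this dot for any pair of parameters, including $\epsilon_0$ and $U$ at finite bias.
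The first term of Eq.~\eqref{area} is an effect of that kind.
What we add for the four-state dot is the threshold \eqref{stall} and the formula \eqref{Wdelta} at finite speed.

Adiabatic quantum motors can reach unit efficiency when the leads attach to different ends of the conductor~\cite{BRO}.
Equation~\eqref{etacoh} shows that a common contact excludes this.
The bound of Ref.~\cite{Potanina} concerns noninteracting conductors and depends on their current, whereas $\eta_{\rm seq}$ and $\eta_{\rm coh}$ depend only on the ratio of bias to temperature.

\subsection{Optimal cycles and nonthermal resources}

Rapid alternation of strokes is used in Refs.~\cite{Erdman,Cavina} to maximize power for a given working medium.
We use the same technique, but our bound also covers every finite medium, noncommuting control and every speed.

A nonthermal distribution is known to act as a demon~\cite{SSW}, and it can be described by energy-dependent temperatures~\cite{DLU}.
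It is also known that passive states need not be completely passive~\cite{PW}, and that a cyclic machine with a large auxiliary system can activate them~\cite{SJO}.
These ideas underlie our memory and our many-electron cycle, and our statement on quadratic Hamiltonians is a passivity argument.
Equation~\eqref{Pi} resembles the work capacity of a quantum channel~\cite{NGP,FBB}.
That capacity assumes free access to a heat bath, while here all entropy must pass through the same slow contact.

Appendix~\ref{app:strong} uses the even--odd rotation of Ref.~\cite{GR}, and Eq.~\eqref{MW} is a finite-time form of the Meir--Wingreen formula~\cite{MW}.
To our knowledge, Eqs.~\eqref{main}, \eqref{frontier}, \eqref{etaseq} and \eqref{etacoh} have not appeared before.

\section{Properties of the Anderson model}\label{app:anderson}

Since $\rho_s=q_1-q_2$, Eq.~\eqref{master} reduces to
\begin{equation}\label{qeq}
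\dot q_1=4F_1(1-q_1)-2(1-F_1)(q_1-q_2),\qquad
\dot q_2=2F_2(q_1-q_2)-4(1-F_2)q_2 .
\end{equation}
The energy is $E_1q_1+E_2q_2$.
In the geometric state the work per cycle is therefore $W=\sum_i\oint q_i\,dE_i=-\sum_i\oint E_i\,dq_i$.

\subsection{High-temperature expansion}

With $N=q_1+q_2$, Eq.~\eqref{qeq} becomes
\begin{equation}
\dot N=4F_1-2(1+F_1-F_2)N,\qquad\dot\rho_d=2F_2N-4\rho_d .
\end{equation}
We insert $F_i=1/2-\beta(E_i-\mu)/4+O(\beta^3)$ and expand around $N=1$, $\rho_d=1/4$.
We write the oscillating part of a quantity $B$ as ${\rm Re}(\tilde Be^{i\theta})$.
To first order in $\beta$,
\begin{equation}
(2+i\epsilon)\tilde N=2(\tilde F_1+\tilde F_2),\qquad(4+i\epsilon)\tilde\rho_d=2\tilde F_2+\tilde N,
\end{equation}
with $\tilde F_1=\beta\tilde\mu/4$ and $\tilde F_2=\beta(\tilde\mu-\tilde U)/4$. Hence
\begin{equation}
\tilde\rho_d=\frac{\beta\tilde\mu}{2(2+i\epsilon)}-\frac{\beta\tilde U}{4}\left(\frac1{2+i\epsilon}+\frac1{4+i\epsilon}\right).
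\end{equation}
The protocol \eqref{protocol} has $\tilde U=U_0r$ and $\tilde\mu=-i\overline\mu r(1+e^{i\delta})/2$.
Then $W=\oint\rho_d\,dU=\pi U_0r\,{\rm Im}\,\tilde\rho_d$ gives Eq.~\eqref{Wdelta}.

\subsection{Small cycles at static bias}

The steady state of Eq.~\eqref{qeq} satisfies $2F_1\rho_e=(1-F_1)\rho_s$ and $2(1-F_2)\rho_d=F_2\rho_s$.
By Eq.~\eqref{Teff}, small deviations obey $\delta F_i=-F_i(1-F_i)\delta E_i/T_i$.
Linearization therefore gives
\begin{align}
\dot q_1&=-2(1+F_1)\,\delta q_1+2(1-F_1)\,\delta q_2-2\rho_s(1-F_1)\,\delta E_1/T_1,\\
\dot q_2&=2F_2\,\delta q_1-2(2-F_2)\,\delta q_2-2\rho_sF_2\,\delta E_2/T_2 .
\end{align}
These equations can be solved for $\delta E_i$, so every smooth periodic path $\delta q_i(t)$ is produced by some protocol.
Substituting the result into $W=-\sum_i\oint\delta E_i\,dq_i$ gives Eq.~\eqref{area}.

For functions of period $2\pi/\epsilon$, Wirtinger's inequality implies $\oint(\dot B_1^2+\dot B_2^2)dt\ge2\epsilon|\oint B_1dB_2|$, with equality for uniform circular motion.
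The second term of Eq.~\eqref{area} is therefore at least
\begin{equation}
\epsilon\sqrt{\frac{T_1T_2}{F_2(1-F_1)}}\;\left|\oint q_1\,dq_2\right| ,
\end{equation}
with equality for a suitable ellipse of either orientation.
Comparison with the first term proves Eq.~\eqref{stall}.

\section{Efficiency at arbitrary tunnel coupling}\label{app:strong}

We take finitely many reservoir modes, with $\mu=0$, $y_k:=\beta\epsilon_k$ and $F_k:=F(\epsilon_k)$.
The work is $W=\Delta\langle\hat H^{\rm tot}\rangle=\Delta\langle\hat H+\hat H^{\rm int}\rangle-Q$, where $Q$ is the energy lost by the reservoirs.

\subsection{Derivation of the bound}

Let $\hat e_k:=(\hat a_{{\rm L}k}+\hat a_{{\rm R}k})/\sqrt2$ and $\hat o_k:=(\hat a_{{\rm L}k}-\hat a_{{\rm R}k})/\sqrt2$.
In the interaction picture of the reservoirs, the evolution operator $\hat{\mathcal U}$ conserves particle number and contains only the system operators and the even modes $\hat e_k$.
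Thus it commutes with $\hat o_k$, while $\hat X_k:=\hat{\mathcal U}^\dagger\hat e_k\hat{\mathcal U}-\hat e_k$ anticommutes with $\hat o_k^\dagger$.
In particular,
\begin{equation}
\hat{\mathcal U}^\dagger\hat a_{\alpha k}\hat{\mathcal U}=\hat a_{\alpha k}+\hat X_k/\sqrt2 .
\end{equation}
Using averages in the initial state $\hat\rho_0$, define $w_k:=\langle\{\hat X_k,\hat X_k^\dagger\}\rangle\ge0$ and $w_kx_k:=\langle\hat X_k^\dagger\hat X_k\rangle$, so that $0\le x_k\le1$.
Preservation of $\{\hat e_k,\hat e_k^\dagger\}=1$ gives $2\,{\rm Re}\langle\{\hat e_k^\dagger,\hat X_k\}\rangle=-w_k$.

The initial state satisfies $\hat\rho_0\hat a_{\alpha k}^\dagger=e^{-\beta(\epsilon_k-\mu_\alpha)}\hat a^\dagger_{\alpha k}\hat\rho_0$.
Cyclicity of the trace then gives
\begin{equation}
\langle\hat a^\dagger_{\alpha k}\hat X_k\rangle=f_\alpha(\epsilon_k)\langle\{\hat a^\dagger_{\alpha k},\hat X_k\}\rangle=\frac{f_\alpha(\epsilon_k)}{\sqrt2}\langle\{\hat e_k^\dagger,\hat X_k\}\rangle .
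\end{equation}
The number of electrons lost by mode $k$ of reservoir $\alpha$ is therefore exactly
\begin{equation}\label{MW}
-\Delta\langle\hat a^\dagger_{\alpha k}\hat a_{\alpha k}\rangle=\tfrac12w_k\,[f_\alpha(\epsilon_k)-x_k].
\end{equation}
The odd modes keep their occupations, so with $n_k:=\langle\hat e_k^\dagger\hat e_k\rangle$ we obtain
\begin{equation}\label{QW}
\Delta n_k=-w_k(F_k-x_k),\qquad Q=\sum_kw_k\epsilon_k(F_k-x_k),\qquad W_{\rm ch}=\sum_kw_k\,g(\epsilon_k).
\end{equation}

The system and the even modes start in a product state with $n_k=F_k$, and together they evolve unitarily.
Subadditivity gives $\Delta S+\sum_k\Delta S_2(n_k)\ge0$, where $S_2$ is the binary entropy.
Since $S_2$ is concave with $S_2'=\ell$, it follows that $\Delta S\ge\sum_kw_k(F_k-x_k)\ell(F_k)$.
Equation~\eqref{a} now yields
\begin{equation}\label{Qbound}
Q\le T\Delta S+T\sum_kw_k(F_k-x_k)\,a(y_k).
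\end{equation}

For $y\ge0$ we have $(F-x)a\le Fa$. With $s:=e^{-y}$ and $\varrho:=(C+s)/(1+Cs)$,
\begin{equation}
\frac{TFa}{g}=\frac{(C+s)\ln\varrho}{v\sinh v},\qquad
\frac{d}{ds}\big[(C+s)\ln\varrho\big]=\ln\varrho+1-C\varrho\le(1-C)\varrho\le0 .
\end{equation}
The ratio is thus at most its value at $s=0$, which is $C\ln C/(v\sinh v)=\eta_{\rm coh}$.
The case $y<0$ follows from the symmetry $(y,x,F)\to(-y,1-x,1-F)$.
Equations~\eqref{QW} and \eqref{Qbound} then give $Q\le T\Delta S+\eta_{\rm coh}W_{\rm ch}$, which is Eq.~\eqref{etacoh}.

\subsection{A cycle that approaches the bound}

Choose $m$ even modes at each of $y=\pm Y$, and one at each of $y=\pm Y'$.
For a given $\Sigma>0$, fix $Y'$ by
\begin{equation}
2[Y'-a(Y')]-2m[Y-a(Y)]=\Sigma .
\end{equation}
Let $A$ be the configuration in which the modes at $Y$ and $-Y'$ are filled and the other chosen modes are empty.
Let $B$ be its complement.
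Both contain $m+1$ electrons.
By Eq.~\eqref{a}, their initial probabilities satisfy $p_A/p_B=e^\Sigma$.

We apply $\hat{\mathcal U}=e^{\vartheta\hat J}$ with $\hat J:=|B\rangle\langle A|-|A\rangle\langle B|$.
This operation is realized by three short pulses of the form \eqref{Htot}.
A pulse of $V_{ik}$ exchanges the chosen modes with $2m+2$ system orbitals, a pulse of $\hat H$ performs the rotation there, and the inverse of the first pulse exchanges them back.
The system returns to its initial state, so the cycle can be repeated with fresh modes of large reservoirs.
The work extracted per cycle is
\begin{equation}
-W=2T(mY-Y')(p_A-p_B)\sin^2\vartheta=T\,[2ma(Y)-2a(Y')-\Sigma]\,(p_A-p_B)\sin^2\vartheta .
\end{equation}

For a mode $k$ filled in $A$, write $\hat J=\hat e_k\hat O-\hat O^\dagger\hat e_k^\dagger$, where $\hat O$ is a product of $2m+1$ operators of the other modes.
Then $\hat X_k=\vartheta[\hat e_k,\hat J]+O(\vartheta^2)=\vartheta\hat O^\dagger+O(\vartheta^2)$, and
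\begin{equation}
w_k=\vartheta^2\left(\frac{p_A}{F_k}+\frac{p_B}{1-F_k}\right)+O(\vartheta^3).
\end{equation}
For a mode empty in $A$, the probabilities $p_A$ and $p_B$ are interchanged.

As $y\to\infty$ we have $g/F\to Tv\tanh v$ and $g/(1-F)\to0$.
As $y\to-\infty$ these two limits are interchanged.
Taking $\vartheta\to0$ and then $Y\to\infty$ in Eq.~\eqref{QW}, we find
\begin{equation}
\frac{-W}{W_{\rm ch}}\to\frac{(1-e^{-\Sigma})\,[(2m-2)\ln C-\Sigma]}{(2m+2e^{-\Sigma})\,v\tanh v}.
\end{equation}
This tends to $\eta_{\rm coh}$ for $m\to\infty$ followed by $\Sigma\to\infty$.
The work per cycle vanishes in this limit.

\subsection{Quadratic Hamiltonians}

If $\hat H(t)$ is quadratic, the one-body density matrix $\mathsf G$ of the system and the even modes evolves unitarily.
Let $\Phi(n):=\int_0^nF^{-1}(n')\,dn'$, where $F^{-1}$ is the inverse function of $F$.
Since $F$ decreases and has exponential tails, $\Phi$ is concave and bounded on $[0,1]$.

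The quantity ${\rm Tr}\,\Phi(\mathsf G)$ is conserved.
Initially it equals $\sum_k\Phi(F_k)$ plus the contribution of the system.
At later times it is at most $\sum_j\Phi(\mathsf G_{jj})$ by concavity.
Hence $\sum_k[\Phi(n_k)-\Phi(F_k)]\ge-K$, where $K$ is the number of system orbitals times $\max\Phi-\min\Phi$.
Concavity also gives $\Phi(n_k)-\Phi(F_k)\le\epsilon_k\Delta n_k$.
Therefore $Q\le K$ at all times, and the long-time output power cannot be positive.

\begin{thebibliography}{99}
\bibitem{Parrondo} J. M. R. Parrondo, J. M. Horowitz, and T. Sagawa, Nat. Phys. \textbf{11}, 131 (2015).
\bibitem{Thouless} D. J. Thouless, Phys. Rev. B \textbf{27}, 6083 (1983).
\bibitem{SN} N. A. Sinitsyn and I. Nemenman, Europhys. Lett. \textbf{77}, 58001 (2007).
\bibitem{BRO} R. Bustos-Mar\'un, G. Refael, and F. von Oppen, Phys. Rev. Lett. \textbf{111}, 060802 (2013).
\bibitem{HPY} H. Hayakawa, V. M. M. Paasonen, and R. Yoshii, arXiv:2112.12370.
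\bibitem{Monsel} J. Monsel, J. Schulenborg, T. Baquet, and J. Splettstoesser, arXiv:2202.12221.
\bibitem{Bittner} E. R. Bittner, arXiv:2603.24557.
\bibitem{YH} R. Yoshii and H. Hayakawa, \textit{Demon driven by geometric phase}, arXiv:2205.15193.
\bibitem{Erdman} P. A. Erdman, V. Cavina, R. Fazio, F. Taddei, and V. Giovannetti, New J. Phys. \textbf{21}, 103049 (2019).
\bibitem{Cavina} V. Cavina, P. A. Erdman, P. Abiuso, L. Tolomeo, and V. Giovannetti, arXiv:2010.00586.
\bibitem{SST} N. Shiraishi, K. Saito, and H. Tasaki, Phys. Rev. Lett. \textbf{117}, 190601 (2016).
\bibitem{Potanina} E. Potanina, C. Flindt, M. Moskalets, and K. Brandner, arXiv:1906.04297.
\bibitem{DS} E. B. Davies and H. Spohn, J. Stat. Phys. \textbf{19}, 511 (1978).
\bibitem{SSW} R. S\'anchez, J. Splettstoesser, and R. S. Whitney, Phys. Rev. Lett. \textbf{123}, 216801 (2019).
\bibitem{DLU} S. De Liberato and M. Ueda, arXiv:1007.0335.
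\bibitem{PW} W. Pusz and S. L. Woronowicz, Commun. Math. Phys. \textbf{58}, 273 (1978).
\bibitem{SJO} C. Sparaciari, D. Jennings, and J. Oppenheim, arXiv:1701.01703.
\bibitem{NGP} M. Navascu\'es and L. P. Garc\'ia-Pintos, Phys. Rev. Lett. \textbf{115}, 010405 (2015).
\bibitem{FBB} P. Faist, M. Berta, and F. Brand\~ao, Phys. Rev. Lett. \textbf{122}, 200601 (2019).
\bibitem{GR} L. I. Glazman and M. E. Raikh, JETP Lett. \textbf{47}, 452 (1988).
\bibitem{MW} Y. Meir and N. S. Wingreen, Phys. Rev. Lett. \textbf{68}, 2512 (1992).
\end{thebibliography}

\end{document}
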